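\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\rank}{rank}

\title{Multiplication, Constraint Counting, and Rate on Coset Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rate of the codes of Dinur, Liu, and Zhang (CCC 2025), which place Reed--Solomon constraints on the coset complexes of Kaufman and Oppenheim (STOC 2018). At low local rate these codes have constant distance, are locally testable over prime fields, and can be multiplied like polynomials. Constant rate, however, was only known by counting constraints, which needs local rate above $2/3$, while multiplication needs local rate at most $1/2$. It has remained open whether the codes have constant rate anywhere in the multiplication regime.

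We prove that they do not, over every prime field and every field of characteristic two. At local rate at most $1/2$, the codes of length $N$ have rate $O(1/\log N)$. This holds in every dimension and for every modulus, and taking lifts does not help. On the other hand, constraint counting does not give the true threshold: the two-dimensional codes have constant rate once the local rate reaches $0.606$. Over prime fields and at local rate $1-u\geq 2/3$, we show that their rate converges to exactly $1-3u+3u^3$. The position of the threshold between $1/2$ and $0.606$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}
Tanner codes \cite{Tan81,SS96} assemble a long code from many overlapping copies of a short one. Arranging these copies on a high dimensional expander (HDX) recently led to the first locally testable codes of constant rate, distance, and locality \cite{DELLM22,PK22}. The rate of such a code is usually bounded by subtracting the number of constraints from the number of coordinates, and this forces the local codes to have high rate. Applications to proof systems pull in the opposite direction. They call for the \textit{multiplication property}: products of codewords should again lie in a non-trivial code. For Reed--Solomon local codes, this asks for local rate at most $1/2$.

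Dinur, Liu, and Zhang (DLZ) \cite{DLZ25} proposed a natural candidate for meeting both demands. Their codes live on the triangles of the coset complexes of Kaufman and Oppenheim (KO) \cite{KO18}, with a Reed--Solomon constraint around each edge. These constraints have many linear dependencies, so one may hope that the rate stays constant well past the point where counting fails, as it does for tensor codes. DLZ proved distance, multiplication, and local testability in suitable ranges, but left the rate open below the counting threshold. Li \cite{Li26} very recently obtained good multiplicative codes by changing both the complex and the local codes, and notes that for the original codes counting is still the only known source of constant rate.

In this work, we show that some such change is necessary. Here and below, $q$ is the size of the alphabet and of the local codes, $p$ is its characteristic, and the family is indexed by a parameter $m\to\infty$ with $m=\Omega(\log N)$.

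\begin{theorem}[Multiplication Excludes Constant Rate (informal Corollary~\ref{cor:mult})]\label{intro:main}
Let $q$ be a prime or a power of two. In every dimension, the DLZ code of local rate at most $1/2$ has rate at most
\[
\frac{p-1}{m}.
\]
\end{theorem}

The theorem also has positive consequences. Local rates $\rho$ and $1-\rho$ are dual to each other, and a bound on one code limits the relations among the constraints of the other. This allows us to go below the counting threshold and, with a matching upper bound, to compute the rate above it.

\begin{theorem}[Rate in Dimension Two (informal Theorems~\ref{thm:beyond} and~\ref{thm:exact})]
The two-dimensional DLZ codes have constant rate whenever the local rate is at least $0.606$. If $q$ is prime and the local rate is $1-u\geq 2/3$, their rate tends to $1-3u+3u^3$.
\end{theorem}

For instance, as the local rate decreases to $2/3$ the counting bound $1-3u$ drops to zero, while the true rate stays above $1/9$.

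\subsection{Background}
We briefly describe the codes, leaving full definitions to Section~\ref{sec:prelims}. Fix $n\geq2$ and a polynomial $\varphi\in\F_q[t]$ of degree $m$. Let $G\leq \mathrm{SL}_n(\F_q[t]/\varphi)$ be generated by the elementary matrices
\[
h_i(\alpha)=I+\alpha t\,E_{i,i+1},\qquad \alpha\in\F_q,\ i\in\Z_n .
\]
The elements of $G$ index the top faces of the KO complex, which has dimension $n-1$. Its faces of codimension one correspond to the \textit{lines} $\{gh_i(\alpha):\alpha\in\F_q\}$. The code $C_k$ consists of all $f:G\to\F_q$ that have degree less than $k$ in $\alpha$ on every line.\footnote{DLZ use the degree $d=k-1$ as their parameter and take $\varphi$ primitive, while KO take $\varphi=t^m$. Our results hold for any $\varphi$.} Its length is $N=|G|\leq q^{n^2m}$, its \textit{local rate} is $\rho=k/q$, and we denote its rate by $R_k$.

Every coordinate lies on $n$ lines, so counting gives $R_k\geq 1-n(1-\rho)$. Degrees add under coordinatewise products, so
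\begin{equation}\label{eq:mult}
C_k\odot C_{k'}\subseteq C_{k+k'-1}.
\end{equation}
The right-hand side is a proper subspace of $\F_q^G$ exactly when $k+k'\leq q$. We therefore call $\rho\leq1/2$ the \textit{multiplication regime}. It contains the range in which DLZ prove local testability, namely $q$ prime and $k-1<q/4$.

\subsection{Results}
We group our results in three parts: upper bounds by twisting, lower bounds beyond counting, and the exact rate.

\subsubsection{Twisting}
Codewords make sense in any space $M$ on which the $h_i(\alpha)$ act: one asks that each map $\alpha\mapsto h_i(\alpha)w$ have degree less than $k$. Write $Z_k(M)$ for the space of such $w$. Our main tool bounds $R_k$ by tensoring with a module over the polynomial ring, where $t$ is an indeterminate and leading terms are available.

\begin{theorem}[Twisting Bound (informal Theorem~\ref{thm:twist})]
Let $E$ be a free $\F_q[t]$-module of rank $e$ on which the $h_i(\alpha)$ act by matrices of degree at most $\Delta$, and which reduces to a representation of $G$. Then
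\[
R_k\leq\frac{\rank Z_k(\F_q^G\otimes E)}{eN}+\frac{\Delta}{m}.
\]
\end{theorem}

To obtain Theorem~\ref{intro:main}, we take $E$ to be a Frobenius twist of one homogeneous component of $\F_q[t][x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$. Each direction $i$ imposes an inequality on the exponents of a leading monomial, and for the right component the $n$ inequalities have no common solution. The first term in the bound then vanishes. For odd $q$ that is not prime, this argument reaches local rate $\frac12-\frac1{2p}$ instead of $\frac12$.

\subsubsection{Beyond Constraint Counting}
In dimension one, Theorem~\ref{intro:main} implies that counting is asymptotically exact (Corollary~\ref{cor:graph}), so the constant $1/2$ is sharp there. In dimension two, the dependencies around vertices contribute a further term.

\begin{theorem}[Rate Below the Counting Threshold (informal Theorem~\ref{thm:beyond})]
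Let $n=3$, let $q$ be a prime or a power of two, and let $\rho=1-u\geq1/2$. Then
\[
R_k\geq 1-3u+3u^3-\frac{p-1}{m}.
\]
\end{theorem}

Half of the main term survives for every $q$. In higher dimensions the counting threshold $1-1/n$ tends to one, but we observe that local rate $3/4$ always suffices for constant rate (Proposition~\ref{prop:lll}).

\subsubsection{The Exact Rate}
Finally, we allow a different degree bound in each direction and twist by the standard representation. This shows that the rate is almost \textit{subharmonic} for a random walk on the degree bounds. The lower bound above is harmonic for the same walk, and a maximum principle gives the following.

\begin{theorem}[Exact Rate (informal Theorem~\ref{thm:exact})]
Let $n=3$, let $q$ be prime, and let $\rho=1-u\geq2/3$. Then
\[
R_k=1-3u+3u^3\pm O(q^2/m).
\]
\end{theorem}

We do not know whether the two-dimensional codes have constant rate at all local rates above $1/2$, nor whether the $1/m$ decay in Theorem~\ref{intro:main} can be improved in dimension two and higher.

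\subsection{Related Work}
\paragraph{Codes on Coset Complexes.} The closest work is that of DLZ \cite{DLZ25}. Below the counting threshold they plant a Reed--Muller code inside $C_k$, which gives dimension polylogarithmic in $N$. They also compute the dimension of the local code at a vertex over prime fields. We use that formula and include a proof in Appendix~\ref{app:local}. Alternating sums of local dimensions were used by Gulshen and Kaufman \cite{GK25} to bound the rate of quantum codes on coset complexes.

\paragraph{Codes with Multiplication.} Li \cite{Li26} constructs good multiplicative locally testable codes from lifted Reed--Solomon codes on a coset complex over a matrix algebra. Gay and Jeronimo independently construct such codes on arithmetic cubical complexes (see \cite[Section 1.4]{Li26}). Kopparty and Tamo \cite{KT26} obtain expander codes of positive rate from Reed--Solomon codes of arbitrarily low rate, on graphs of growing degree. These works concern other families and do not determine the rate of $C_k$.

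\paragraph{Techniques.} Several ingredients are classical. The tensor identity, and the idea of shifting a highest weight by tensoring with a small representation, come from representation theory \cite{Jan03}, as do truncated symmetric powers \cite{DW96}. Bounding the total rank drop of a polynomial matrix by the degree of a minor is familiar from Polishchuk and Spielman \cite{PS94}. Lemma~\ref{lem:order} uses an auxiliary polynomial in the manner of Stepanov \cite{Ste69}. Proposition~\ref{prop:lll} is the local lemma for subspaces \cite{AKS12,SMLM16} applied to a cycle.

\section{Preliminaries}\label{sec:prelims}
Throughout, $\F=\F_q$ has characteristic $p$, $n\geq2$, and $\varphi\in\F[t]$ is an arbitrary polynomial of degree $m\geq3$. Directions $i$ are taken modulo $n$.

\subsection{Reed--Solomon Codes}
Any function from $\F$ to an $\F$-vector space $M$ can be written uniquely as $\alpha\mapsto\sum_{j<q}\alpha^jw_j$ with $w_j\in M$, and its \textit{degree} is the degree of this polynomial. Each $w_j$ is a fixed $\F$-linear combination of the values of the function. For $0\leq k\leq q$, let $\RS_k$ be the space of functions $\F\to\F$ of degree less than $k$. It has dimension $k$, and $\RS_k^\perp=\RS_{q-k}$.

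\subsection{Lifts and Their Codes}
Let $h_i(\alpha)$ and $G$ be as in Section~\ref{sec:intro}, and let $H_i=\{h_i(\alpha):\alpha\in\F\}\cong(\F,+)$. Conjugation by a cyclic permutation matrix is an automorphism of $G$ taking $h_i(\alpha)$ to $h_{i+1}(\alpha)$, so the directions are cyclically symmetric.

\begin{definition}[Lift]
A lift of $G$ is a non-empty finite set $\Omega$ with $n$ actions of $(\F,+)$, written $\omega\mapsto\omega h_i(\alpha)$, and a map $\pi:\Omega\to G$ such that $\pi(\omega h_i(\alpha))=\pi(\omega)h_i(\alpha)$.
\end{definition}

No relations between the $n$ actions are assumed. The main example is $\Omega=G$.

\begin{definition}[DLZ Code]
For $\bk=(k_1,\ldots,k_n)\in\{0,\ldots,q\}^n$, the code $C_\bk(\Omega)$ consists of all $f:\Omega\to\F$ such that $\alpha\mapsto f(\omega h_i(\alpha))$ lies in $\RS_{k_i}$ for all $\omega$ and $i$. Its rate is $R_\bk(\Omega)=\dim C_\bk(\Omega)/|\Omega|$.
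\end{definition}

We drop $\Omega$ when $\Omega=G$, and write $k$ in place of $(k,\ldots,k)$.

\subsection{Modules}
By a \textit{module} we mean an $\F$-vector space $M$ with $n$ homomorphisms $h_i:(\F,+)\to\mathrm{GL}(M)$. Every representation of $G$ is a module, and tensor products over $\F$ carry the diagonal action. Define
\[
Z_\bk(M)=\{w\in M:\ \alpha\mapsto h_i(\alpha)w\text{ has degree less than }k_i\text{ for every }i\}.
\]
The space $\F^\Omega$ is a module via $(h_i(\alpha)f)(\omega)=f(\omega h_i(\alpha))$, and $Z_\bk(\F^\Omega)=C_\bk(\Omega)$.

\subsection{The Local Code at a Vertex}
Let $n=3$. Since $t^2\neq0$ modulo $\varphi$, the group $\langle H_1,H_2\rangle$ consists of the $q^3$ matrices
\[
(a,b,c)\coloneqq\begin{pmatrix}1&at&ct^2\\0&1&bt\\0&0&1\end{pmatrix},\qquad a,b,c\in\F,
\]
with $(a,b,c)h_1(\alpha)=(a+\alpha,b,c)$ and $(a,b,c)h_2(\alpha)=(a,b+\alpha,c+a\alpha)$. Let $D(j_1,j_2)$ be the space of functions $\F^3\to\F$ of degree less than $j_1$ on lines of the first kind and less than $j_2$ on lines of the second kind. Put
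\[
\nu(j_1,j_2)=\tfrac12 j_1j_2(j_1+j_2).
\]

\begin{claim}[Local Dimension, cf.\ \cite{DLZ25}]\label{claim:local}
If $j_1,j_2\geq0$ and $j_1+j_2\leq q$, then $\dim D(j_1,j_2)\geq\nu(j_1,j_2)$. Equality holds when $q$ is prime.
\end{claim}

The proof is in Appendix~\ref{app:local}.

\section{Twisting and Specialization}\label{sec:twist}
We begin with the general bound behind both of our upper bounds. Tensoring with a representation of $G$ only makes copies of the code. If that representation is the reduction of a polynomial one, then each new solution created by the reduction is paid for by the degree of a determinant.

\begin{definition}[Twist]
A twist of rank $e\geq1$ and degree $\Delta$ is a module $E=\F[t]^e$ such that:
\begin{enumerate}
\item each $h_i(\alpha)$ acts by a matrix over $\F[t]$ whose entries have degree at most $\Delta$;
\item for some $\psi\in\F[t]$ of degree $m$, the module $E/\psi E$ is a representation of $G$.
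\end{enumerate}
\end{definition}

For any module $W$, the space $Z_\bk(W\otimes E)$ is an $\F[t]$-submodule of $W\otimes E$, where $t$ acts on the second factor only.

\begin{theorem}[Twisting Bound]\label{thm:twist}
Let $E$ be a twist of rank $e$ and degree $\Delta$. For every lift $\Omega$ and every $\bk$,
\[
R_\bk(\Omega)\leq\frac{\rank_{\F[t]}Z_\bk(\F^\Omega\otimes E)}{e|\Omega|}+\frac\Delta m .
\]
\end{theorem}
\begin{proof}
Let $M=\F^\Omega\otimes E$, which is free of rank $e|\Omega|$ over $\F[t]$, and let $z=\rank Z_\bk(M)$. We compute the dimension of $Z_\bk(M/\psi M)$ in two ways.

\begin{claim}\label{claim:untwist}
$\dim_\F Z_\bk(M/\psi M)=me\dim C_\bk(\Omega)$.
\end{claim}

Assume the claim for now. Let $T$ be the $\F[t]$-linear map that sends $w\in M$ to the list of coefficients of $\alpha^j$ in $h_i(\alpha)w$, for all $i$ and all $k_i\leq j<q$. Its kernel is $Z_\bk(M)$, and the kernel of its reduction modulo $\psi$ is $Z_\bk(M/\psi M)$. The entries of $T$ are $\F$-linear combinations of entries of the $h_i(\alpha)$, so they have degree at most $\Delta$.

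Let $s_1,\ldots,s_l$ be the non-zero diagonal entries of the Smith normal form of $T$, where $l=e|\Omega|-z$. Their product divides a non-zero $l\times l$ minor of $T$, so $\sum_j\deg s_j\leq l\Delta$. Multiplication by $s_j$ on $\F[t]/\psi$ has a kernel of dimension $\deg\gcd(s_j,\psi)$. Hence
\[
\dim_\F Z_\bk(M/\psi M)=mz+\sum_{j=1}^l\deg\gcd(s_j,\psi)\leq mz+e|\Omega|\Delta .
\]
Dividing by $me|\Omega|$ gives the theorem.

\begin{proof}[Proof of Claim~\ref{claim:untwist}]
The space $\bar E=E/\psi E$ is a representation of $G$ of dimension $me$. View $M/\psi M$ as the space of functions $\Phi:\Omega\to\bar E$, on which $h=h_i(\alpha)$ acts by $(h\Phi)(\omega)=h\cdot\Phi(\omega h)$. The map $\Phi\mapsto\Phi^*$ defined by $\Phi^*(\omega)=\pi(\omega)\cdot\Phi(\omega)$ is a linear bijection, and
\[
(h\Phi)^*(\omega)=\pi(\omega)h\cdot\Phi(\omega h)=\Phi^*(\omega h).
\]
Thus $\Phi\in Z_\bk(M/\psi M)$ exactly when each of the $me$ coordinates of $\Phi^*$ lies in $C_\bk(\Omega)$.
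\end{proof}
\end{proof}

\section{Rate in the Multiplication Regime}\label{sec:vanish}
In view of Theorem~\ref{thm:twist}, we look for a twist that leaves no codewords at all. This yields our main theorem, which we state for unequal degree bounds.

\begin{theorem}\label{thm:vanish}
Let $\kappa_1,\ldots,\kappa_n$ be positive integers with $\kappa_{i-1}+\kappa_i\leq p$ for all $i\in\Z_n$. If $k_i\leq\kappa_iq/p$ for all $i$, then every lift $\Omega$ satisfies
\[
R_\bk(\Omega)\leq\frac{p-1}{m}.
\]
\end{theorem}

\subsection{Order of Vanishing}
We first treat a single direction. The following lemma says that a polynomial whose twisted translates have low degree cannot vanish to high order.

\begin{lemma}\label{lem:order}
Let $h:(\F,+)\to\mathrm{GL}(W)$ be a homomorphism, let $1\leq k\leq q$, and let $P\in W[y]$ be a non-zero polynomial of degree less than $q$. If $\alpha\mapsto h(\alpha)P(y+\alpha)$ has degree less than $k$, then $y^k$ does not divide $P$.
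\end{lemma}
\begin{proof}
Write $h(\alpha)P(y+\alpha)=\sum_{j<k}\alpha^jQ_j(y)$. Each $Q_j\in W[y]$ has degree less than $q$, and $Q_0=P$. Consider
\[
Q(y)=\sum_{j<k}(-y^q)^jQ_j(y).
\]
It has degree less than $kq$, and it is non-zero because $Q\equiv P\pmod{y^q}$. For $\alpha\in\F$ we have $-y^q=\alpha-(y+\alpha)^q$, and therefore
\[
Q(y)\equiv h(\alpha)P(y+\alpha)\pmod{(y+\alpha)^q}.
\]
If $y^k$ divided $P$, then $(y+\alpha)^k$ would divide $Q$ for all $q$ values of $\alpha$. This is impossible for a non-zero polynomial of degree less than $kq$.
\end{proof}

\subsection{Truncated Symmetric Powers}
Fix $\kappa_1,\ldots,\kappa_n$ as in Theorem~\ref{thm:vanish}, and put
\[
r=q/p,\qquad \ell=\kappa_1+\cdots+\kappa_n-1 .
\]
Let $E$ be the component of degree $\ell$ in the variables $x_1,\ldots,x_n$ of the ring
\[
\F[t][x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p).
\]
It is free over $\F[t]$ on the monomials $x^a$ with $0\leq a_i<p$ and $\sum_i a_i=\ell$. It is non-zero because $\kappa_i\leq p-1$ for all $i$. Linear substitutions preserve the ideal $(x_1^p,\ldots,x_n^p)$, so $\mathrm{GL}_n(\F[t])$ acts on $E$. We let $h_i(\alpha)$ act as the matrix $I+\alpha^rtE_{i,i+1}$, that is, by
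\[
x_{i+1}\longmapsto x_{i+1}+\alpha^r t\,x_i
\]
with all other variables fixed.

\begin{lemma}\label{lem:istwist}
$E$ is a twist of degree $p-1$.
\end{lemma}
\begin{proof}
The degree bound holds because $x_{i+1}$ has exponent at most $p-1$. The map $\sigma(\alpha)=\alpha^r$ is an automorphism of $\F$. Applying it to coefficients sends $\varphi$ to a polynomial $\psi$ of degree $m$ and induces a ring isomorphism $\F[t]/\varphi\to\F[t]/\psi$. This gives a homomorphism $G\to\mathrm{GL}_n(\F[t]/\psi)$ taking $h_i(\alpha)$ to $I+\alpha^rtE_{i,i+1}$, and the latter group acts on $E/\psi E$ by linear substitutions.
\end{proof}

\begin{proposition}\label{prop:empty}
If $k_i\leq\kappa_ir$ for all $i$, then $Z_\bk(W\otimes E)=0$ for every module $W$.
\end{proposition}
\begin{proof}
Suppose $w=\sum_{j,a}w_{j,a}\otimes t^jx^a$ is a non-zero element of $Z_\bk(W\otimes E)$. Let $J$ be the largest exponent of $t$ that occurs, and fix $a$ with $w_{J,a}\neq0$.

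\begin{claim}\label{claim:exponent}
For every $i$, we have $\min\{a_{i+1},\,p-1-a_i\}<\kappa_i$.
\end{claim}

We first derive a contradiction from the claim. Call $i$ \textit{large} if $a_{i+1}\geq\kappa_i$. If $i$ is large, the claim gives $a_i\geq p-\kappa_i\geq\kappa_{i-1}$, so $i-1$ is large too. Going around the cycle, either all directions are large or none is. In the first case $\ell\geq\sum_i\kappa_i$, and in the second $\ell\leq\sum_i\kappa_i-n$. Since $n\geq2$, both contradict the choice of $\ell$.

\begin{proof}[Proof of Claim~\ref{claim:exponent}]
Put $s=a_i+a_{i+1}$, $b_0=\max\{0,s-p+1\}$ and $b_1=\min\{s,p-1\}$. For $b_0\leq b\leq b_1$, define the monomial
\[
v_b=t^{J+a_{i+1}-b}\,x_i^{s-b}x_{i+1}^{b}\prod_{l\neq i,i+1}x_l^{a_l}\ \in E[t^{-1}].
\]
Thus $v_{a_{i+1}}=t^Jx^a$. The binomial theorem gives
\begin{equation}\label{eq:string}
h_i(\alpha)v_b=\sum_{c=b_0}^{b}\binom bc\alpha^{r(b-c)}v_c ,
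\end{equation}
where the terms with $c<b_0$ vanish because they are divisible by $x_i^p$.

The action of $h_i(\alpha)$ preserves the sum of the exponents of $x_i$ and $x_{i+1}$, the sum of the exponents of $t$ and $x_{i+1}$, and the exponent of every other variable. The $v_b$ are exactly the monomials sharing these invariants with $t^Jx^a$. So the coordinate projection onto their span commutes with $h_i(\alpha)$. Let $w'=\sum_bw_b\otimes v_b$ be the projection of $w$. Then $\alpha\mapsto h_i(\alpha)w'$ has degree less than $\kappa_ir$. Moreover $w_{a_{i+1}}\neq0$, and $w_b=0$ for $b<a_{i+1}$ by maximality of $J$.

Define a linear map $\iota$ into $\F[y]$ by $\iota(v_b)=\binom b{b_0}y^{r(b-b_0)}$. By \eqref{eq:string} and the identity $\binom bc\binom c{b_0}=\binom b{b_0}\binom{b-b_0}{c-b_0}$,
\[
\iota(h_i(\alpha)v_b)=\binom b{b_0}(y^r+\alpha^r)^{b-b_0}=\binom b{b_0}(y+\alpha)^{r(b-b_0)} .
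\]
Hence $\iota$ turns $h_i(\alpha)$ into translation by $\alpha$. The polynomial
\[
P(y)=\sum_b\binom b{b_0}w_b\,y^{r(b-b_0)}\in W[y]
\]
has degree at most $r(p-1)<q$, and $\alpha\mapsto h_i(\alpha)P(y+\alpha)$ has degree less than $\kappa_ir$. The binomial coefficients are non-zero since $b<p$, so $P$ vanishes at $0$ to order exactly $r(a_{i+1}-b_0)$. Lemma~\ref{lem:order} now gives $a_{i+1}-b_0<\kappa_i$. Finally, $a_{i+1}-b_0=\min\{a_{i+1},p-1-a_i\}$.
\end{proof}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Apply Theorem~\ref{thm:twist} to the twist of Lemma~\ref{lem:istwist}. The rank term is zero by Proposition~\ref{prop:empty} with $W=\F^\Omega$.
\end{proof}

Taking every $\kappa_i$ equal to $\lfloor p/2\rfloor$ gives the statement from the introduction.

\begin{corollary}\label{cor:mult}
If $k\leq\lfloor p/2\rfloor q/p$, then $R_k(\Omega)\leq(p-1)/m$ for every lift $\Omega$. When $q$ is a prime or a power of two, this covers every $k\leq q/2$.
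\end{corollary}

In particular, over these fields, whenever the containment \eqref{eq:mult} is non-trivial at least one of the two factors has vanishing rate.

\section{Beyond Constraint Counting}\label{sec:beyond}
We now take $\Omega=G$ and turn to lower bounds. Given $\bk$, put $j_i=q-k_i$. Let $L_i\subseteq\F^G$ be the space of functions of degree less than $j_i$ on all lines in direction $i$. These lines partition $G$ and $\RS_{k_i}^\perp=\RS_{j_i}$, so
\begin{equation}\label{eq:dual}
\dim L_i=\frac{j_i}{q}N,\qquad C_\bk^\perp=L_1+\cdots+L_n,\qquad C_\bj=L_1\cap\cdots\cap L_n .
\end{equation}

\subsection{Dimensions One and Two}
On graphs, this duality determines the asymptotic rate completely.

\begin{corollary}\label{cor:graph}
Let $n=2$, and let $q$ be a prime or a power of two. For every $k$, with $\rho=k/q$,
\[
0\leq R_k-\max\{0,2\rho-1\}\leq\frac{p-1}{m}.
\]
\end{corollary}
\begin{proof}
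By \eqref{eq:dual} we have $R_k=2\rho-1+R_{q-k}$. Apply Corollary~\ref{cor:mult} to the smaller of $k$ and $q-k$.
\end{proof}

For $n=3$ the local codes at the vertices enter. Define
\[
\chi(\bj)=1-\frac{j_1+j_2+j_3}{q}+\frac{\nu(j_1,j_2)+\nu(j_2,j_3)+\nu(j_3,j_1)}{q^3}.
\]
If all three $j_i$ equal $uq$, then $\chi(\bj)=1-3u+3u^3$.

\begin{lemma}\label{lem:euler}
Let $n=3$ and suppose $j_i+j_{i+1}\leq q$ for all $i$. Then $R_\bk+R_\bj\geq\chi(\bj)$. If moreover $q$ is prime and some $j_i$ is zero, then $R_\bk=\chi(\bj)$.
\end{lemma}
\begin{proof}
The space $L_i\cap L_{i+1}$ is a direct sum of copies of $D(j_i,j_{i+1})$, one for each of the $N/q^3$ left cosets of $\langle H_i,H_{i+1}\rangle$. By Claim~\ref{claim:local} its dimension is at least $\nu(j_i,j_{i+1})N/q^3$, with equality for prime $q$. Next,
\[
\dim(L_1+L_2+L_3)=\sum_i\dim L_i-\dim(L_1\cap L_2)-\dim\big(L_3\cap(L_1+L_2)\big).
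\]
The last intersection contains $(L_3\cap L_1)+(L_3\cap L_2)$, which has dimension $\dim(L_3\cap L_1)+\dim(L_3\cap L_2)-\dim C_\bj$. Together with \eqref{eq:dual}, this proves the inequality. For the second statement we may assume $j_3=0$ by cyclic symmetry. Then $L_3=0$ and $R_\bj=0$, and every step is an equality.
\end{proof}

\begin{theorem}\label{thm:beyond}
Let $n=3$ and $k=(1-u)q$ with $0\leq u\leq1/2$. Then
\[
R_k\geq\tfrac12(1-3u+3u^3).
\]
If moreover $u\leq\lfloor p/2\rfloor/p$, which is automatic when $q$ is a prime or a power of two, then
\[
R_k\geq1-3u+3u^3-\frac{p-1}{m}.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:euler} gives $R_k+R_{q-k}\geq1-3u+3u^3$. The first bound follows from $C_{q-k}\subseteq C_k$, and the second from Corollary~\ref{cor:mult}.
\end{proof}

The cubic is decreasing on $[0,1/2]$ and positive at $u=0.394$, so the rate is constant whenever $k/q\geq0.606$.

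\subsection{Higher Dimensions}
For large $n$ most pairs of directions commute, and this alone keeps the threshold away from one.

\begin{proposition}\label{prop:lll}
If $n\geq3$ and $k\geq3q/4$, then $R_k\geq2^{1-n}$.
\end{proposition}
\begin{proof}
For $S\subseteq\Z_n$, let $R(S)$ be the rate of the code that imposes only the constraints in the directions of $S$. Let $i\notin S$ and $S'=S\setminus\{i-1,i+1\}$. The group $H_i$ commutes with $\langle H_l:l\in S'\rangle$ and meets it trivially. On each coset of their product the code for $S'\cup\{i\}$ is a tensor code, so $R(S'\cup\{i\})=(k/q)R(S')$. Constraints have no larger rank on a subspace than on the whole space, and hence
\[
R(S)-R(S\cup\{i\})\leq R(S')-R(S'\cup\{i\})\leq\tfrac14R(S').
\]
Let $r_l$ be the value of $R$ on a cyclic interval of length $l$. Then $r_0=1$, $r_1\geq3/4$, and
\[
r_{l+1}\geq r_l-\tfrac14r_{l-1}\quad(1\leq l\leq n-2),\qquad r_n\geq r_{n-1}-\tfrac14r_{n-3}.
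\]
By induction, $r_l/r_{l-1}\geq\frac{l+2}{2(l+1)}$ for $1\leq l\leq n-1$. Thus $r_{n-3}\geq(n-1)2^{2-n}$ and $r_{n-1}\geq\frac{n+1}{4(n-1)}r_{n-3}$. We conclude that $R_k=r_n\geq\frac{r_{n-3}}{2(n-1)}\geq2^{1-n}$.
\end{proof}

\section{The Exact Rate}\label{sec:exact}
We finish by showing that Theorem~\ref{thm:beyond} is asymptotically tight over prime fields for local rates of at least $2/3$.

\begin{theorem}\label{thm:exact}
Let $n=3$, let $q$ be prime, and let $k=(1-u)q$ with $0<u\leq1/3$. Then
\[
-\frac{q-1}{m}\ \leq\ R_k-(1-3u+3u^3)\ \leq\ \frac{(uq)^2}{m}.
\]
\end{theorem}

The key step holds for all $n$ and $q$. Let $\be_1,\ldots,\be_n$ be the standard basis of $\Z^n$.

\begin{lemma}[Subharmonicity]\label{lem:subharmonic}
If $1\leq k_i\leq q-1$ for all $i$, then
\[
R_\bk\leq\frac1n\sum_{i=1}^nR_{\bk+\be_i-\be_{i-1}}+\frac1m .
\]
\end{lemma}
\begin{proof}
Let $E$ be free over $\F[t]$ on $x_1,\ldots,x_n$, with $h_i(\alpha)$ sending $x_{i+1}$ to $x_{i+1}+\alpha tx_i$ and fixing the other basis vectors. This is a twist of rank $n$ and degree $1$, with $\psi=\varphi$. Let $Z=Z_\bk(\F^G\otimes E)$. By Theorem~\ref{thm:twist} it suffices to show that $\rank Z\leq\sum_i\dim C_{\bk+\be_i-\be_{i-1}}$.

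Let $Z_J$ consist of the elements of $Z$ of degree at most $J$ in $t$, and take $w=\sum_{j\leq J}\sum_if_{j,i}\otimes t^jx_i\in Z_J$. We examine $f=f_{J,i}$ in each direction $l$.
\begin{itemize}
\item If $l\neq i$, the coefficient of $t^jx_i$ in $h_l(\alpha)w$ is $h_l(\alpha)f_{j,i}$. So every $f_{j,i}$, and in particular $f$, has degree less than $k_l$ in direction $l$.
\item The coefficient of $t^Jx_i$ in $h_i(\alpha)w$ is $h_i(\alpha)f+\alpha\,h_i(\alpha)f_{J-1,i+1}$. It has degree less than $k_i$, and so does $h_i(\alpha)f_{J-1,i+1}$ by the first item. Hence $f$ has degree less than $k_i+1$ in direction $i$.
\item The coefficient of $t^{J+1}x_{i-1}$ in $h_{i-1}(\alpha)w$ is $\alpha\,h_{i-1}(\alpha)f$, which therefore has degree less than $k_{i-1}$. By the first item $h_{i-1}(\alpha)f$ has degree at most $q-2$, so multiplying by $\alpha$ involves no reduction modulo $\alpha^q-\alpha$. Hence $f$ has degree less than $k_{i-1}-1$ in direction $i-1$.
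\end{itemize}
Thus $f_{J,i}\in C_{\bk+\be_i-\be_{i-1}}$, and $\dim Z_J/Z_{J-1}\leq\sum_i\dim C_{\bk+\be_i-\be_{i-1}}$ for all $J\geq0$. On the other hand, multiplying a basis of $Z$ by powers of $t$ shows that $\dim Z_J\geq(J-O(1))\rank Z$. Letting $J\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is Theorem~\ref{thm:beyond}. For the upper bound put $s=3uq\leq q$, and consider the triangle
\[
\mathcal T=\{\bj\in\Z_{\geq0}^3:\ j_1+j_2+j_3=s\}.
\]
Call $\bj$ \textit{interior} if all its coordinates are positive. For a function $g$ on $\mathcal T$ and an interior point $\bj$, let
\[
Ag(\bj)=\frac13\sum_{i=1}^3g(\bj-\be_i+\be_{i-1}).
\]
We compare three functions on $\mathcal T$.

First, let $F(\bj)$ be the rate $R_\bk$ with $k_i=q-j_i$. Lemma~\ref{lem:subharmonic} gives $F\leq AF+1/m$ in the interior, and Lemma~\ref{lem:euler} gives $F=\chi$ on the boundary.

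Second, $A\chi=\chi$. Indeed, the three steps send a pair $(j_i,j_{i+1})=(x,y)$ to $(x-1,y)$, $(x+1,y-1)$ and $(x,y+1)$, and expanding gives
\[
\nu(x-1,y)+\nu(x+1,y-1)+\nu(x,y+1)=3\nu(x,y).
\]

Third, $\tau(\bj)=3j_1j_2j_3/s$ vanishes on the boundary and satisfies $A\tau=\tau-1$, because
\[
\frac13\sum_i(j_i-1)(j_{i-1}+1)j_{i+1}=j_1j_2j_3-\frac s3 .
\]

It follows that $g=F-\chi-\tau/m$ vanishes on the boundary and satisfies $g\leq Ag$ in the interior. If $g$ attains its maximum at an interior point $\bj$, then it also attains it at $\bj-\be_1+\be_3$. Repeating this step reaches the boundary, so $g\leq0$ everywhere. At $\bj=(uq,uq,uq)$ we have $\tau=(uq)^2$, which gives the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Tan81} R. M. Tanner. A recursive approach to low complexity codes. \textit{IEEE Trans. Inform. Theory} 27 (1981).
\bibitem{SS96} M. Sipser and D. Spielman. Expander codes. \textit{IEEE Trans. Inform. Theory} 42 (1996).
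\bibitem{DELLM22} I. Dinur, S. Evra, R. Livne, A. Lubotzky, and S. Mozes. Locally testable codes with constant rate, distance, and locality. STOC 2022.
\bibitem{PK22} P. Panteleev and G. Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. STOC 2022.
\bibitem{DLZ25} I. Dinur, S. Liu, and R. Y. Zhang. New codes on high dimensional expanders. CCC 2025.
\bibitem{KO18} T. Kaufman and I. Oppenheim. Construction of new local spectral high dimensional expanders. STOC 2018. arXiv:1710.05304.
\bibitem{Li26} A. Li. Good multiplicative locally testable codes from coset complexes over matrix algebras. arXiv:2612.16305, 2026.
\bibitem{GK25} K. Gulshen and T. Kaufman. Quantum Tanner color codes on qubits with transversal gates. Preprint, 2025.
\bibitem{KT26} S. Kopparty and I. Tamo. Algebraic expander codes. Preprint, 2026.
\bibitem{Jan03} J. C. Jantzen. \textit{Representations of Algebraic Groups}, second edition. American Mathematical Society, 2003.
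\bibitem{DW96} S. Doty and G. Walker. Truncated symmetric powers and modular representations of $GL_n$. \textit{Math. Proc. Cambridge Philos. Soc.} 119 (1996).
\bibitem{PS94} A. Polishchuk and D. Spielman. Nearly-linear size holographic proofs. STOC 1994.
\bibitem{Ste69} S. A. Stepanov. On the number of points of a hyperelliptic curve over a finite prime field. \textit{Izv. Akad. Nauk SSSR Ser. Mat.} 33 (1969).
\bibitem{AKS12} A. Ambainis, J. Kempe, and O. Sattath. A quantum Lov\'asz local lemma. \textit{J. ACM} 59 (2012).
\bibitem{SMLM16} O. Sattath, S. Morampudi, C. Laumann, and R. Moessner. When a local Hamiltonian must be frustration-free. \textit{Proc. Natl. Acad. Sci. USA} 113 (2016).
\end{thebibliography}

\appendix
\section{Dimension of the Local Code}\label{app:local}
Here we prove Claim~\ref{claim:local}. The formula for prime $q$ is due to DLZ \cite{DLZ25}. Both sides vanish if $j_1j_2=0$, so assume $j_1,j_2\geq1$. Call a polynomial in $a,b,c$ \textit{reduced} if all its individual degrees are less than $q$. Reduced polynomials correspond bijectively to functions on $\F^3$.

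\begin{proof}[Proof of the lower bound]
On lines of the first kind, $b$ and $c$ are constant while $a$ and $c-ab$ are affine. On lines of the second kind the roles are reversed. So $D(j_1,j_2)$ contains all polynomials
\[
a^{s}(c-ab)^{s'}b^{l}c^{l'},\qquad s+s'<j_1,\quad l+l'<j_2 .
\]
These are reduced because $j_1+j_2\leq q$. In the lexicographic order with $a>b>c$, the leading monomial is $a^{s+s'}b^{s'+l}c^{l'}$. Among the tuples with $sl=0$, this monomial determines the tuple, so the corresponding polynomials are linearly independent. Their number is
\[
\binom{j_1+1}2\binom{j_2+1}2-\binom{j_1}2\binom{j_2}2=\nu(j_1,j_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound for $q=p$]
Let $\partial=\partial_b+a\partial_c$. Let $S_d$ be the space of reduced polynomials $g$ that are homogeneous of degree $d$ in $(b,c)$, have degree less than $j_1$ in $a$, and satisfy $\partial^{j_2}g=0$.

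Take a non-zero reduced $f\in D(j_1,j_2)$, and let $g$ be its homogeneous part of top degree $d$ in $(b,c)$. We show that $g\in S_d$. Lines of the first kind give $\deg_af<j_1$. For fixed $a\in\F$, the difference operator $f\mapsto f(a,b+1,c+a)-f(a,b,c)$ preserves reduced polynomials in $(b,c)$. Its $j_2$-th power kills $f$, by the condition on lines of the second kind. The part of degree $d-j_2$ of this identity says that $\partial^{j_2}g$ vanishes for every value of $a$. As $\deg_a\partial^{j_2}g\leq j_1+j_2-1<p$, it is the zero polynomial. Filtering by degree in $(b,c)$ now gives
\[
\dim D(j_1,j_2)\leq\sum_d\dim S_d .
\]

For $d<j_2$ we have $\dim S_d\leq j_1(d+1)$. For $j_2\leq d<p$, change variables to $(a,b,c')$ with $c'=c-ab$, so that $\partial$ becomes the partial derivative in $b$. Since $d<p$, the equation $\partial^{j_2}g=0$ says that $g$ has degree less than $j_2$ in $b$ in these variables. Hence $g=(c-ab)^{d-j_2+1}\tilde g$, where $\tilde g\in\F[a,b,c]$ is homogeneous of degree $j_2-1$ in $(b,c)$ and $\deg_a\tilde g<j_1+j_2-1-d$. Therefore
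\[
\dim S_d\leq j_2\max\{0,\,j_1+j_2-1-d\}.
\]
In particular $S_{p-1}=0$. For $d\geq p$, both $\partial_b$ and $\partial_c$ map $S_d$ into $S_{d-1}$, and they cannot both kill a non-zero reduced polynomial of positive degree in $(b,c)$. So $S_d=0$ for all $d\geq p-1$. Summing,
\[
\dim D(j_1,j_2)\leq j_1\binom{j_2+1}2+j_2\binom{j_1}2=\nu(j_1,j_2).\qedhere
\]
\end{proof}

\end{document}
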